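# Snake-in-the-box codes have density below 1/2, and circuit codes attain the sphere-packing order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for large $n$, an induced path or cycle in the $n$-cube contains fewer than $0.499\cdot 2^n$ vertices. All previous upper bounds were $(\frac12-o(1))2^n$. We also prove that, for every fixed $k\ge2$, the longest circuit code of spread $k$ has length $\Theta(2^n/n^{\lfloor (k-1)/2\rfloor})$. The second result comes from asking how much it costs to mark in each codeword the place that is about to change, a device used by En Gad, Langberg, Schwartz and Bruck for rank modulation.

## 1. Introduction

Let $Q_n$ be the hypercube on $\mathbb F_2^n$, with Hamming distance dist. A *circuit code of spread $k$* is a cycle in $Q_n$ in which any two vertices at distance $j$ along the cycle have Hamming distance at least $\min(j,k)$. Let $K(n,k)$ be the maximum length of such a cycle.

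Spread 2 means that the cycle is induced. Finding the longest induced cycle or path is the *snake-in-the-box problem*, posed by Kautz [9] in 1958.

### Previous results

**Spread 2.** Evdokimov [6] proved that $K(n,2)=\Theta(2^n)$. Abbott and Katchalski [1] obtained the lower bound $\frac{77}{256}2^n$, and Taylor [17] recently improved it to $\frac{17}{48}2^n$ for $n\ge21$.

Counting edges gives the upper bound $(1+o(1))2^{n-1}$. Later work improved only the lower-order term, giving bounds $2^{n-1}(1-\varepsilon_n)$ with $\varepsilon_n\to0$:

| Authors | $\varepsilon_n$ |
|---|---|
| Solov'eva [16], 1987 | $2/(n^2-n+2)$ |
| Snevily [15], 1994 | $1/(20n-41)$ |
| Zémor [18], 1997 | $1/(89\sqrt n)-O(1/n)$ |
| Byrnes, Harley and Spinu [3], 2026 | $1/(30\sqrt{3n})-O(1/n)$ |

It remained open whether a snake can fill asymptotically half of the cube. The degree condition alone does not forbid this: the set $\{x:x_3+\dots+x_n=0\}$ has $2^{n-1}$ vertices and induces a 2-regular graph.

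**Larger spread.** Put $t=\lfloor (k-1)/2\rfloor$. Taking every $k$-th vertex of a circuit code gives a $t$-error-correcting code, so sphere packing yields the classical bound
$$\lfloor K(n,k)/k\rfloor\le 2^n\big/\tbinom nt. \tag{1}$$
Constructions were given by Singleton [14], Klee [10], Preparata and Nievergelt [13], Evdokimov [7] and Byrnes [2]. The paths of [13] match (1) on the logarithmic scale. We know of no earlier lower bound within a constant factor of (1) for any $k\ge3$, although we were unable to consult the text of [7].

### New results

**Theorem 1.** If an induced path in $Q_n$ has $N$ vertices, then
$$N\le \frac{237\cdot 2^n+12}{475-474/n}.$$
Consequently $\limsup K(n,2)/2^n\le 237/475$. For $n\ge10^4$, every induced path or cycle in $Q_n$ has fewer than $0.499\cdot2^n$ vertices.

**Theorem 2.** For every fixed $k\ge2$,
$$K(n,k)=\Theta_k\!\left(2^n\big/n^{\lfloor (k-1)/2\rfloor}\right).$$

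Theorem 1 answers the half-density question in the negative. It does not determine the optimal density, which lies asymptotically between $17/48$ and $237/475$. Theorem 2 determines the order of growth for every spread. We have not optimised the constants.

### Method and credit

En Gad, Langberg, Schwartz and Bruck [5] build a Gray code from a sequence of *anchor* words joined by block-by-block rewriting. An *underline*, readable from the current word, identifies the block that is about to change.

Theorem 2 uses this scheme directly, with BCH codewords as anchors. Reserving separate coordinates for the underline would lose an unbounded factor, so we write it into coordinates that are temporarily zero. Ordering a linear code by the reflected Gray code also appears in work on robust Gray codes [4]. Colouring the joins with boundedly many colours goes back, for $k=2$, to Evdokimov and Glagolev (see [17]).

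Theorem 1 involves a similar marker. We show that a very dense snake necessarily carries an underline that can be read from most neighbouring words. We then show that such an underline wastes a constant fraction of the cube. The proof uses Huang's signed adjacency matrix [8], a square-completion count in the style of Lehman and Ron [11], and Zémor's observation [18] that translates of short pieces of a snake form three-leaf stars outside it.

## 2. Proof of Theorem 1

A *direction* is a unit vector of $\mathbb F_2^n$. For $U\subseteq Q_n$, let $\Gamma(U)$ be the set of vertices with a neighbour in $U$.

### 2.1 The cost of an underline

In the next lemma, $\delta(x)$ is the underlined coordinate of $x$. Condition (ii) says that it can be read from any neighbour $x+j\notin B$ with $j\in D$.

**Lemma 3.** Let $D$ be a set of directions, let $X,B\subseteq Q_n$, and let $\delta:X\to D$. Suppose that

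- (i) $x+\delta(x)\in B$ for every $x\in X$;
- (ii) for every $u\notin B$, the function $\delta$ is constant on $X\cap(u+D)$.

Then $|X|\le|B|$.

*Proof.* If $d$ is the $i$-th unit vector, define an operator on real functions on $Q_n$ by
$$(\gamma_d\varphi)(v)=(-1)^{v_1+\dots+v_{i-1}}\varphi(v+d).$$
These operators are symmetric, square to the identity, and anticommute pairwise. Hence $A=\sum_{d\in D}\gamma_d$ satisfies $A^2=|D|\,I$ and $A\gamma_d+\gamma_dA=2I$ for $d\in D$. For every function $\psi$ and every $d\in D$ it follows that
$$\|A\psi\|^2=|D|\,\|\psi\|^2,\qquad \langle A\psi,\gamma_d\psi\rangle=\|\psi\|^2. \tag{2}$$

Suppose $|X|>|B|$. Then there is a nonzero $\varphi$ supported on $X$ such that $A\varphi$ vanishes on $B$. Write $\varphi=\sum_d\varphi_d$, with $\varphi_d$ supported on $\delta^{-1}(d)$. By (ii), at each $u\notin B$ at most one of the numbers $(A\varphi_d)(u)$ is nonzero. Therefore
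$$\sum_d\sum_{u\notin B}(A\varphi_d)(u)^2=\|A\varphi\|^2=|D|\sum_d\|\varphi_d\|^2=\sum_d\|A\varphi_d\|^2 .$$
So each $A\varphi_d$ vanishes on $B$. By (i), $\gamma_d\varphi_d$ is supported on $B$. Now (2) gives $\|\varphi_d\|^2=\langle A\varphi_d,\gamma_d\varphi_d\rangle=0$ for every $d$, a contradiction. ∎

### 2.2 Splitting the unused vertices

**Lemma 4.** Let $Q_n=S\sqcup S'\sqcup Z$, where each of $S$ and $S'$ induces a graph of maximum degree at most 2. Then there is a partition $Z=Z_1\sqcup Z_2$ with
$$|\Gamma(Z_1)\cap S|\le 18|Z_1|,\qquad |\Gamma(Z_2)\cap S'|\le \tfrac94|Z_2|.$$

*Proof.* Among pairs of disjoint sets $Z_1,Z_2\subseteq Z$ satisfying both inequalities, choose one maximising $|Z_1|+|Z_2|$. Suppose that $Z_0=Z\setminus(Z_1\cup Z_2)$ is nonempty.

Put $P=S\setminus\Gamma(Z_1)$ and $P'=S'\setminus\Gamma(Z_2)$. By maximality, every nonempty $U\subseteq Z_0$ satisfies
$$|\Gamma(U)\cap P|>18|U|,\qquad |\Gamma(U)\cap P'|>\tfrac94|U|. \tag{3}$$
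For $u\in Z_0$, let $p(u)$ and $p'(u)$ count its neighbours in $P$ and $P'$. Let $E$ and $E'$ be the sums of $p$ and $p'$ over $Z_0$. For $x\in P$, let $z(x)$ count its neighbours in $Z_0$.

Let $u\in Z_0$ have neighbours $x\in P$ and $y\in P'$. The fourth vertex $u+x+y$ of their square is adjacent to both $x$ and $y$. It therefore lies in $S\cup S'\cup Z_0$.

Fix $u$ and $x$ and let $y$ vary. We obtain $p'(u)$ distinct neighbours of $x$, all different from $u$, and at most two of them lie in $S$. Let $\eta(u,x)$ be the number that lie in $S'$. Counting $u$ as well, we get
$$z(x)\ge p'(u)-1-\eta(u,x).$$
Each $y$ has at most two neighbours in $S'$, so $\sum_x\eta(u,x)\le2p'(u)$.

By (3) and the fractional form of Hall's theorem, there are weights $\omega(u,x)\ge0$ on the edges between $Z_0$ and $P$ that sum to $18$ at each $u$ and to at most $1$ at each $x$. In particular $\omega\le1$. Thus
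$$E=\sum_{x\in P}z(x)\ge\sum_{u,x}\omega(u,x)z(x)\ge\sum_{u\in Z_0}\big(18(p'(u)-1)-2p'(u)\big)=16E'-18|Z_0|.$$

The same argument with the two sides exchanged, and $\frac94$ in place of $18$, gives $E'\ge\frac14E-\frac94|Z_0|$. Together these give $E\ge4E-54|Z_0|$, that is, $E\le18|Z_0|$. But (3) gives $p(u)>18$ for each $u\in Z_0$, a contradiction. ∎

### 2.3 Branching next to a snake

Let $S=\{x_0,\dots,x_{N-1}\}$ be an induced path, with steps $s_m=x_{m-1}+x_m$. We use two immediate facts.

**(F1)** A sum of two or more consecutive steps has weight at least 2. In particular, any three consecutive steps are distinct.

**(F2)** If $0<i<N-1$ and $j$ is a direction, then $x_i+j\in S$ if and only if $j\in\{s_i,s_{i+1}\}$.

When discussing a position $m$ with $5\le m\le N-4$, we name the nearby steps as follows:
$$x_{m-5}\xrightarrow{a}x_{m-4}\xrightarrow{b}x_{m-3}\xrightarrow{c}x_{m-2}\xrightarrow{d}x_{m-1}\xrightarrow{e}x_m\xrightarrow{f}x_{m+1}\xrightarrow{g}x_{m+2}\xrightarrow{h}x_{m+3}.$$
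Call $m$ *fresh* if $e\notin\{a,b,c,d\}$. Call $m$ *marked* if it is fresh and, in addition, $f\ne c$ or $h=e$. Note that
$$f=c\ \Longrightarrow\ g\ne d, \tag{4}$$
since otherwise $c+d+e+f+g=e$, contrary to (F1).

**Lemma 5.** If $5\le m\le N-8$, then one of $m,\dots,m+4$ is marked.

*Proof.* Suppose that none of $m,m+1,m+2$ is fresh. By (F1), $e\in\{a,b\}$, $f\in\{b,c\}$ and $g\in\{c,d\}$. Since $e,f,g$ are distinct, they cancel three different terms of $a+b+c+d$. Then $a+b+\dots+g$ has weight 1, contrary to (F1).

It remains to show that if a position is fresh but not marked, then the position two later is marked. Name the steps relative to the unmarked position, so that $f=c$ and $h\neq e$. By (F1) and (4), $g\notin\{c,d,e,f\}$, so the later position is fresh. For the later position, the condition "$f\ne c$" reads $h\ne e$, which holds. ∎

**Lemma 6.** Let $m$ be marked, and put $w=x_{m-3}+e$. Then $w$ and three of its neighbours, one of which is $x_{m-2}+e$, lie in $\Gamma(\{x_{m-4},\dots,x_{m+2}\})\setminus S$.

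*Proof.* By freshness and (F2), the vertices $w$, $w+b=x_{m-4}+e$ and $w+c=x_{m-2}+e$ lie outside $S$. We need one more neighbour.

If $f\ne c$, take $w+d=x_m+c$. It lies outside $S$ because $c\notin\{e,f\}$. It is a third neighbour because $d\notin\{b,c\}$.

If $f=c$, then $h=e$, and we take $w+g=x_{m+2}+d$. It lies outside $S$ because $d\ne g$ by (4) and $d\ne e=h$. We have $g\ne f=c$. We also have $g\ne b$, since otherwise $b+c+d+e+f+g+h=d$, contrary to (F1). So it is a third neighbour. ∎

### 2.4 Completing the proof

We may assume $N>12$.

**A second copy of the snake.** Some direction $v$ occurs at most $N/n$ times among the steps. Since $S$ is induced, $|S\cap(S+v)|\le2N/n$. Put
$$S'=(S+v)\setminus S,\qquad Z=Q_n\setminus(S\cup S').$$
Then $S'$ induces a graph of maximum degree at most 2, and
$$|Z|\le2^n-2N+2N/n. \tag{5}$$
Take $Z_1,Z_2$ from Lemma 4, and define
$$W=\Gamma(Z_1)\cap S,\qquad W'=\Gamma(Z_2)\cap S',$$
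$$T=S'\cup Z_2,\qquad B=Z_2\cup W'\cup(\Gamma(W')\cap S').$$
Then
$$|W|\le18|Z_1|,\qquad |B|\le|Z_2|+3|W'|\le\tfrac{31}4|Z_2|. \tag{6}$$

Call a marked position $m$ *clean* if none of $x_{m-4},\dots,x_{m+2}$ lies in $W$. In that case, every neighbour of these seven vertices that lies outside $S$ belongs to $T$.

Of the $N-12$ integers $m\in[5,N-8]$, at most $11|W|$ have one of $x_{m-4},\dots,x_{m+6}$ in $W$. For each of the others, Lemma 5 gives a clean position in $[m,m+4]$. So there are at least $(N-12-11|W|)/5$ clean positions. The same holds for the reversed path, with the same sets $W,T,B$.

**Choosing the underlines.** Put each direction into $D$ independently with probability $1/5$. *Select* a clean position $m$ if
$$e\in D\quad\text{and}\quad a,b,d,f\notin D .$$
Since $e\notin\{a,b,d,f\}$, this happens with probability at least $\frac15(\frac45)^4$. For each selected $m$, put $x_{m-2}$ into $X$ and set $\delta(x_{m-2})=e$. Do this for both orientations of the path.

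No vertex is chosen twice. Indeed, choosing $x_{m-2}$ in the forward orientation requires $b\notin D$, while choosing it in the reverse orientation requires $b\in D$. By taking expectations, we can fix $D$ such that
$$|X|\ge\tfrac{512}{15625}\,(N-12-11|W|). \tag{7}$$

We now check the hypotheses of Lemma 3. Let $x=x_{m-2}\in X$, indexed in the orientation in which it was chosen.

**Condition (i).** By Lemma 6 and cleanness, $w$ lies in $T$ and has three neighbours in $T$, including $x+e$. As $S'$ has maximum degree at most 2, either $w\in Z_2$, or $w\in S'$ and $w$ has a neighbour in $Z_2$. Thus $w\in Z_2\cup W'$. Every vertex of $T$ adjacent to $Z_2\cup W'$ lies in $B$, so $x+e\in B$.

**Condition (ii).** Let $u=x+j\notin B$ with $j\in D$. We show that $u$ determines $\delta(x)$.

Suppose first that $u\in S$. Since $d\notin D$, we have $j=c$ and $u=x_{m-3}$. The other neighbour of $u$ in $S$ is $u+b$, and $b\notin D$. Hence $X\cap(u+D)=\{x\}$.

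Suppose now that $u\notin S$. Then $j\ne c$. Also $j\ne e$ by (i), and $j\notin\{a,b,d,f\}$ by selection. By (F2) and cleanness, the path
$$x_{m-4}+j,\quad x_{m-3}+j,\quad u,\quad x_{m-1}+j,\quad x_m+j$$
lies in $T$. Since $u\notin B$, the vertex $u$ and its two neighbours on this path lie in $S'\setminus W'$. Hence the two ends also lie in $S'$.

As $S'$ has maximum degree at most 2, this is the only five-vertex path in $S'$ with centre $u$, up to reversal. Its end steps are $b\notin D$ and $e\in D$. So $\delta(x)=e$ is the unique end step of that path lying in $D$, and it is determined by $u$.

**Conclusion.** Lemma 3 gives $|X|\le|B|$. By (6) and (7),
$$N-12\le198|Z_1|+\tfrac{31}{4}\cdot\tfrac{15625}{512}|Z_2|\le237|Z|.$$
With (5), this gives $(475-474/n)N\le237\cdot2^n+12$. Deleting one vertex from an induced cycle leaves an induced path, so the remaining statements of Theorem 1 follow. ∎

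## 3. Proof of Theorem 2

The upper bound is (1), so we prove the lower bound. Fix $k\ge2$ and put
$$t=\lfloor(k-1)/2\rfloor,\qquad \beta=4t+4,\qquad q=k+2.$$
The notation of this section is independent of Section 2.

### 3.1 From a coloured walk to a circuit code

Consider a closed walk $(y_s)_{s\in\mathbb Z_M}$ in $Q_\nu$ with $M\ge3$. Its *step $s$* has endpoint set $E_s=\{y_{s-1},y_s\}$. Call a colouring of the steps *separating* if, whenever $s\ne s'$ have the same colour, every vertex of $E_s$ is at distance at least $k$ from every vertex of $E_{s'}$.

**Lemma 7.** If the walk has a separating colouring with at most $r$ colours, then $K(\nu+kr,k)\ge M$.

*Proof.* For each colour add a *register* of $k$ new coordinates. A register is *full* if it is all ones and *empty* if it is all zeros. Let $R_s$ be the register for the colour of step $s$. The registers $R_{s-1},R_s,R_{s+1}$ are distinct, because the corresponding steps are within distance 1 of each other.

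Start at $y_0$, with $R_1$ full and all other registers empty. For $s=1,\dots,M$, perform step $s$, then fill $R_{s+1}$, then empty $R_s$, always changing one bit at a time. This is a closed walk of length $(2k+1)M$ in $Q_{\nu+kr}$. Let $I_s$ be the stretch
$$\text{fill }R_s,\quad\text{empty }R_{s-1},\quad\text{step }s,\quad\text{fill }R_{s+1},\quad\text{empty }R_s .$$
Throughout $I_s$, the first $\nu$ coordinates form a word of $E_s$. A register is nonempty only during stretches $I_s$ of its own colour.

Take two times. For some $s$, the first time lies in $I_s$ and has $R_s$ full. If $R_s$ is empty at the second time, the two words are at distance at least $k$. Otherwise the second time lies in some $I_{s'}$ of the same colour. If $s'\ne s$, the distance is at least $k$ because the colouring is separating.

If $s'=s$, the part of $I_s$ between the two times flips no coordinate twice, since $R_s$ is full at one end of that part. The Hamming distance then equals the length of that part.

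So the new walk is a cycle of spread $k$. ∎

### 3.2 The anchors

We use shortened extended BCH codes [12], or the even-weight code when $t=0$. For all large $\nu$, these give a linear code $C\subseteq\mathbb F_2^\nu$ with minimum distance at least $2t+2\ge k$ and codimension at most $t\lceil\log_2\nu\rceil+1$. Thus $C$ has at most $2(2\nu)^t$ cosets. Put $L=\lceil\nu/\beta\rceil$.

**Lemma 8.** For large $\nu$, after permuting coordinates, $C$ has a basis $w_1,\dots,w_\mu$ with $\mu\ge L$ such that

- (a) for $j\le L$, coordinate $j$ of any codeword equals its coefficient of $w_j$;
- (b) each $w_i$ has weight at most $\beta i$.

*Proof.* For large $\nu$, any set of at least $\nu/2$ coordinates has more than $2(2\nu)^t$ subsets of size $t+1$. Two of them have indicator vectors in the same coset of $C$. So the set supports a nonzero codeword of weight at most $2t+2$.

Since $(L-1)(2t+2)<\nu/2$, we can greedily choose $L$ such codewords $w_1,\dots,w_L$ with disjoint supports. Permute coordinates so that $j$ lies in the support of $w_j$. Extend to a basis, and add multiples of $w_1,\dots,w_L$ to the later vectors so that they vanish on the first $L$ coordinates. This gives (a).

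Part (b) is clear for $i\le L$. For $i>L$ it follows from $\nu\le\beta L$. ∎

The cyclic binary reflected Gray code lists all vectors of $\mathbb F_2^\mu$, changing one bit at a time. Whenever bit $i$ changes, bits $1,\dots,i-2$ are zero. Apply this ordering to the coefficient vectors of $C$, and call the codewords *anchors*.

A *transition of type $i$* goes from an anchor $c$ to the next anchor $c+w_i$. Put $\ell=\lceil i/\beta\rceil$, so that $\ell\le\min(i,L)$. By (a), both anchors vanish on the first $\ell-2$ coordinates, and hence so does $w_i$. We will write the underline in these coordinates.

### 3.3 The walk and its colouring

**Short transitions: $\ell<4q+4$.** Flip the coordinates in the support of $w_i$ in increasing order. Give the $j$-th step the colour
$$(\text{short},\ i,\ j,\ \text{old value of the flipped bit}).$$
Here $i$ and $j$ are bounded in terms of $k$.

**Long transitions: $\ell\ge4q+4$.** Put $H=\ell-q-2$. Then $H-q\ge\ell/2$, and $w_i$ has weight at most $\beta^2\ell$. Split its support into $H-q$ blocks of size at most $2\beta^2$, in a way that depends only on $i$. Empty blocks are allowed. Proceed in four phases.

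1. Set coordinates $1,2,\dots,H$ to one, in this order.
2. For $g=1,\dots,H-q$: set coordinate $g$ to zero, then flip the coordinates of block $g$ in increasing order.
3. Set coordinates $H-q,\dots,2,1$ to one, in this order.
4. Set coordinates $H,\dots,2,1$ to zero, in this order.

This leads from $c$ to $c+w_i$. Before each step, the current word begins with
$$0^g\,1^{h-g}\,0^q. \tag{8}$$
In phases 1 and 4 we have $g=0$ and $0\le h\le H$. In phases 2 and 3 we have $h=H$ and $h-g\ge q$. The run of ones is the underline: during phase 2, its left end identifies the block being rewritten.

Give the step the colour
$$(\text{phase},\ \ i\bmod\beta,\ \ g\bmod q,\ \ h\bmod q,\ \ j,\ \ \text{old value of the flipped bit}).$$
Here $j=0$ if one of the first $H$ coordinates is flipped. Otherwise $j\in\{1,\dots,2\beta^2\}$ is the rank of the flipped coordinate in its block.

Concatenating all transitions gives a closed walk of length at least $|C|$. The number of colours is at most a constant $r=r(k)$.

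**Lemma 9.** This colouring is separating.

*Proof.* Take two different steps of the same colour.

*Case 1: they belong to long transitions and have parameters $(g,h)\ne(g',h')$.* If $g\ne g'$, say $g<g'$, then the phase is 2 or 3 and $g'\ge g+q$. By (8), coordinates $g+1,\dots,g+q$ are ones in the first starting word and zeros in the second.

If $g=g'$ and, say, $h<h'$, then $h'\ge h+q$. Coordinates $h+1,\dots,h+q$ are zeros in the first starting word and ones in the second.

Either way, the starting words are at distance at least $q$. So any endpoint of one step is at distance at least $q-2=k$ from any endpoint of the other.

*Case 2: they belong to short transitions, or to long transitions with the same $(g,h)$.* Within one transition these data and the colour determine the step. So the two steps belong to different transitions.

Write each starting word as an anchor plus an offset. Use the initial anchor of the transition for short transitions and for phases 1 and 2. Use the final anchor for phases 3 and 4. The two anchors are then distinct.

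We claim that the two offsets agree, and that the two flipped coordinates agree.

- For short transitions, both are determined by $(i,j)$.
- In phases 1, 3 and 4, the offset is the indicator vector of $\{g+1,\dots,h\}$. The flipped coordinate is $h+1$, $g$ and $h$, respectively.
- In phase 2, $h=H$ determines $\ell=\lceil i/\beta\rceil$. Together with $i\bmod\beta$, this determines $i$. The triple $(i,g,j)$ then determines the offset and the flipped coordinate.

So the starting words differ by a nonzero codeword, and hence in at least $k$ coordinates. The flipped coordinate is not among these, because its old value is part of the colour. All these differences therefore persist for every choice of endpoints. ∎

Given a large $n$, take $\nu=n-kr$. Lemmas 7 and 9 give
$$K(n,k)\ \ge\ |C|\ \ge\ \frac{2^\nu}{2(2\nu)^t}\ \ge\ 2^{-kr-t-1}\,\frac{2^n}{n^t}.$$
This proves Theorem 2. ∎
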